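\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{CrucialClaim}[Theorem]{Crucial Claim}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\univ}{\operatorname{univ}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
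\newcommand{\cat}{{}^\frown}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathbf M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}

\begin{document}

\title{Small universal families for all theories\\ at the successor of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From a supercompact cardinal we obtain a strong limit singular $\mu$ of
cofinality $\aleph_0$, with $2^\mu$ arbitrarily large, such that every first
order theory of size $<\mu$ has a jointly universal family of at most
$\mu^{++}$ models of size $\mu^+$. The same conclusion is consistent with
$\mu=\aleph_\omega$ and $2^\mu=\aleph_{\omega+m}$, for any finite $m\ge3$.
D\v zamonja and Shelah obtained such a family for graphs and asked which other
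theories can be treated. Our result includes linear orders, Boolean algebras and
groups. The bound $\mu^{++}$ is the best possible in a Prikry extension.

The proof uses an iteration with side conditions which adds complete types
along the branches of a Kurepa tree, and a master condition which transfers
these types to the Prikry extension.
\end{abstract}

\section{Introduction}

A family of models of a first order theory $T$, all of size $\lambda$, is
\emph{jointly universal} if every model of $T$ of size $\lambda$ embeds
elementarily into one of them. Let $\univ(T,\lambda)$ be the least size of such
a family. For complete $T$ and $\lambda=2^{<\lambda}>|T|$ one model suffices
(\cite{ChKe}). When $2^{<\lambda}>\lambda$ the answer depends on the theory.
For example, Kojman and Shelah \cite{KjSh} used club guessing to prove in ZFC
that there is no universal linear order in a regular $\lambda$ with
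$\theta^+<\lambda<2^\theta$, and their argument shows that at least $2^\theta$
orders are needed. It does not apply to $\lambda=\mu^+<2^\mu$ with $\mu$ a
strong limit singular. For that case see the problems in \cite[\S11]{Sh552} and
the introduction to \cite{Sh1029}.

The positive results at such $\mu^+$ have concerned graphs. D\v zamonja and
Shelah \cite{DjSh} showed that $\mu^{++}$ graphs on $\mu^+$ can be jointly
universal while $2^\mu$ is large and $\cf(\mu)=\aleph_0$. This was extended to
uncountable cofinality in \cite{CDMMS}, to $\mu=\aleph_\omega$ in \cite{CDM} and
to $\mu=\aleph_{\omega_1}$ in \cite{Da}. Po\'or and Shelah \cite{PoSh} obtained a
single universal graph for large $\mu$. In the other direction, it is consistent
that the maximal number of graphs is needed (\cite{FrTh}). The first question
raised in \cite{DjSh} is which first order theories can take the place of
graphs. It is raised again in \cite{PoSh}, with triangle-free graphs and simple
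theories among the test cases.

We show that the conclusion of \cite{DjSh} can hold for all theories at once.
By Theorem \ref{main} it is consistent, relative to a supercompact cardinal,
that $\mu$ is a strong limit of cofinality $\aleph_0$ and
\[
\univ(T,\mu^+)\le\mu^{++}<2^\mu\quad\text{for every first order $T$ with }|T|<\mu .
\]
We can make $2^\mu$ as large as we like, or we can have $\mu=\aleph_\omega$. As
far as we know, the consistency of $\univ(T,\mu^+)<2^\mu$ with $2^\mu>\mu^+$ was
open for linear orders and for every theory with the strict order property. In a
Prikry extension the bound cannot be lowered (Proposition \ref{sharp}).

This bears on the programme of classifying theories by universality. It is
observed in \cite{DjSh} that the model built there has club guessing with order
type $\mu$, so that a stable unsuperstable theory lacks a small universal family
although the random graph has one. Our theorem shows that this separation is not
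forced by ZFC and the cardinal arithmetic. In our model such guessing fails
(Conclusion \ref{noguess}).

The need to destroy club guessing explains why we give up the
$\kappa^+$-chain condition used in the earlier papers. Here $\kappa$ is the
supercompact cardinal which is to become $\mu$. One step of our forcing places
complete types on the chains of a Kurepa tree, so that each of a given list of
saturated structures appears along a branch. Types arranged along a tree can
always be amalgamated, and so no hypothesis on $T$ is needed. The cardinal
$\kappa^+$ is preserved by side conditions. To deal with the Prikry extension we
represent a name for a model by one structure for each stem, and force a separate
tree of types for each stem. Each structure has predicates describing the
structures at the next stems. These predicates let us lift a supercompactness
embedding so that the trees of types cohere along the Prikry sequence.

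Several ingredients come from earlier work. The overall plan, namely Laver's
preparation \cite{La}, an iteration, master conditions and then Prikry forcing,
is that of \cite{DjSh}, and so is the use of a separate branch for each structure
to be embedded. Prikry names for graphs are reduced to ground model structures in
\cite{PoSh}. Our side conditions descend from Baumgartner's forcing for adding a
club \cite{Ba}, and they act on many coordinates of an iteration, as in Asper\'o
and Mota \cite{AsMo}. The passage to $\aleph_\omega$ uses Woodin's version of
Magidor's forcing \cite{Ma}. We obtain its guiding filter from a highly closed
collapse, as in \cite{FoWo} and \cite{CDM}, together with Woodin's device of
prescribing the values of Cohen functions at $\kappa$.

We treat only cofinality $\aleph_0$ and do not try to find the exact consistency
strength. We also do not decide whether there can be a single universal linear
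order in $\mu^+<2^\mu$.

In \S\ref{step} we describe one step of the forcing. In \S\ref{iter} we iterate
it and construct the ultrafilter. The application to universal models is in
\S\ref{models}.

\begin{Notation}
In forcing, $p\le q$ means that $q$ is stronger. Throughout, $\lambda=\kappa^+$
and \emph{small} means of size $<\kappa$. We let
$S=\{\delta<\lambda:\cf(\delta)=\kappa\}$, computed before $\kappa$ is made
singular, and we let $A$ be the set of even ordinals below $\lambda$. Thus
$S\subseteq A$. Complete types are consistent by definition.
\end{Notation}

\section{Forcing a tree of types}\label{step}

\begin{Hypothesis}\label{hyp1}
In this section $\kappa=\kappa^{<\kappa}>\aleph_0$. We are given a tree $\TT$ of
height $\lambda$, with one root and levels of size $\le\kappa$, and distinct
cofinal branches $b_\eta$ of $\TT$ for $\eta<\chi$.
\end{Hypothesis}

Let $\FF=\kappa\times\TT$, ordered as a disjoint union of $\kappa$ copies of
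$\TT$, which we call the \emph{trees of} $\FF$. A \emph{copy} of $b_\eta$ is a
set $\{\zeta\}\times b_\eta$. We write $B(\beta)$ for the node of height $\beta$
on a branch $B$, and $\FF\rest\delta$ for the set of nodes of height $<\delta$.
A node is \emph{marked} if its height is in $S$.

\begin{Definition}
(1) For each infinite ordinal $\nu<\kappa$ we build a relational language $L_\nu$
in $\omega$ steps. We start with a binary symbol $\lhd$ and, in each positive
arity, \emph{basic} symbols indexed by $\nu$. Different $\nu$ have different
basic symbols. At each later step we add an $r$-ary symbol $\varphi^\circ$ for
every formula $\varphi(v_0,\dots,v_{r-1})$, $r\ge1$, of the language built so far
which does not yet have one. Dummy variables are allowed. So $|L_\nu|=|\nu|$.

(2) $\El(v)$ is the least set of $L_\nu$-formulas in the variable $v$ which is
closed under $\psi\mapsto\psi^\circ$ and contains all formulas
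\[
(\forall\bar u\lhd v)\,[\exists w\,\varphi(w,\bar u)\rightarrow
(\exists w\lhd v)\,\varphi(w,\bar u)].
\]
By the Tarski--Vaught test, the $\lhd$-predecessors of an element realising $\El$
form an elementary substructure.
\end{Definition}

The symbols $\varphi^\circ$ play no part until Main Claim \ref{lift}. Their
intended meaning is ``$\varphi$ holds at almost every next stem''.

\begin{Definition}\label{tame}
An $L_\nu$-structure $N$ with universe $\lambda$ is \emph{tame} if
\begin{enumerate}
\item[(a)] $N$ is $\kappa$-saturated and $N\rest A\prec N$,
\item[(b)] $\lhd$ is transitive, and $v_0\lhd v_1$ implies
$(v_0\lhd v_1)^\circ$ in $N$,
\item[(c)] each $\delta\in S$ realises $\El$, and $\{a:a\lhd\delta\}=\delta$.
\end{enumerate}
\end{Definition}

\begin{Claim}\label{normal}
Let $\langle\gamma_\beta:\beta<\lambda\rangle$ be a continuous sequence in
$\lambda$ with $\gamma_0=0$ and $\gamma_{\beta+1}\ge\gamma_\beta+\kappa$. Let
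$\iota:\lambda\to A$ be a bijection which maps each
$[\gamma_\beta,\gamma_{\beta+1})$ onto
$A\cap[\kappa\cdot\beta,\kappa\cdot\beta+\kappa)$ and $\gamma_\beta$ to
$\kappa\cdot\beta$. Suppose that $\fA$ is an $L_\nu$-structure on $\lambda$ in
which $\lhd$ is the usual order, \ref{tame}(b) holds, and every $\gamma_\beta$
with $\beta>0$ realises $\El$. Then there is a tame $N$ such that $\iota$ is an
isomorphism from $\fA$ onto $N\rest A$.
\end{Claim}

\begin{proof}
Form a continuous elementary chain
$\langle\fB_\varepsilon:\varepsilon\le\kappa\rangle$ with $\fB_0=\fA$, where
$\fB_{\varepsilon+1}$ is the ultrapower of $\fB_\varepsilon$ by a regular
ultrafilter on a set of size $|\nu|+|\varepsilon|$. This ultrapower realises
every type over $\fB_\varepsilon$ with at most that many formulas. So
$\fB=\fB_\kappa$ is $\kappa$-saturated. As the index sets are small, induction on
$\varepsilon$ gives the following. Every element lies below some
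$\gamma<\lambda$. Every $\gamma<\lambda$ has at most $\kappa$ predecessors. If
$\cf(\gamma)=\kappa$, then every predecessor of $\gamma$ lies below some ordinal
$\gamma'<\gamma$.

Hence the intervals $J_\beta=[\gamma_\beta,\gamma_{\beta+1})^{\fB}$ partition
$\fB$. Each $J_\beta\setminus\lambda$ has size $\kappa$, by saturation applied to
the interval from $\gamma_\beta$ to $\gamma_\beta+\omega$. Extend $\iota$ by
mapping $J_\beta\setminus\lambda$ bijectively onto the odd ordinals in
$[\kappa\cdot\beta,\kappa\cdot\beta+\kappa)$, and let $N$ be the image of $\fB$.
Clauses (a) and (b) are clear. Each $\delta\in S$ is $\kappa\cdot\beta$ for some
$\beta$ which is a successor or has cofinality $\kappa$. The set of predecessors
of $\gamma_\beta$ is then $\bigcup_{\beta'<\beta}J_{\beta'}$, which gives (c).
\end{proof}

In particular tame structures exist, since we may interpret each $\varphi^\circ$
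in $\fA$ as $\varphi$.

\begin{Definition}\label{frame}
A \emph{frame} is a pair $(X,\tau)$ with the following properties.
\begin{enumerate}
\item[(a)] $X\subseteq\FF$ contains the root below each of its members.
\item[(b)] For $x\in X$, $\tau_x$ is a complete type in some $L_\nu$, whose
variables are the nodes in $X_{\le x}=\{y\in X:y\le x\}$. If $y\in X_{\le x}$,
then $\tau_y$ is the restriction of $\tau_x$ to the variables $X_{\le y}$.
\item[(c)] If $x\in X$ is marked, then $\tau_x$ contains $\El(x)$ and the formula
$y\lhd x$ for every $y<x$ in $X$.
\end{enumerate}
\end{Definition}

\begin{Observation}\label{consistent}
If $(X,\tau)$ is a frame, then the union of the types $\tau_x$, for $x$ ranging
over the part of $X$ in one tree of $\FF$, is consistent.
\end{Observation}

\begin{proof}
Suppose that $\tau_{x_0}\cup\dots\cup\tau_{x_{r-1}}$ extends to a complete type
$\rho$ in the same variables, and consider $x_r$. The sets
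$X_{\le x_s}\cap X_{\le x_r}$, $s<r$, are nonempty and linearly ordered by
inclusion. So the common variables of $\rho$ and $\tau_{x_r}$ form one of these
sets, and by \ref{frame}(b) the two types agree there. By compactness, two
complete types which agree on their common variables have a consistent union.
\end{proof}

\begin{Definition}\label{Q}
Let $\bar N=\langle N_\eta:\eta\in I\rangle$ be a sequence of tame structures,
where $I\subseteq\chi$. A \emph{precondition} $q$ consists of a frame $(X,\tau)$
with $X$ small, a small set $u\subseteq I$, and for each $\eta\in u$
\begin{enumerate}
\item[(a)] a copy $B_\eta$ of $b_\eta$, and
\item[(b)] a nonempty partial function $h_\eta$ from $X\cap B_\eta$ to $\lambda$,
whose complete type in $N_\eta$ is the restriction of
$\bigcup_{x\in X\cap B_\eta}\tau_x$ to the variables $\Dom(h_\eta)$.
\end{enumerate}
It is a \emph{condition} of $Q(\bar N)$ if $\Dom(h_\eta)=X\cap B_\eta$ for all
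$\eta\in u$. The functions $h_\eta$ need not be one-to-one. We write $X^q$,
$\tau^q$ and so on when necessary.

We identify $q$ with the small set of its \emph{entries}, which are the pairs
$(x,\varphi)$ with $\varphi\in\tau_x$ and the triples $(\eta,x,a)$ with
$h_\eta(x)=a$. The order is inclusion. For $\Delta\subseteq\chi\times S$, we say
that $q$ \emph{obeys} $\Delta$ if $h_\eta(B_\eta(\delta))=\delta$ whenever
$\eta\in u$ and $(\eta,\delta)\in\Delta$.
\end{Definition}

By \ref{frame}(c) and \ref{tame}(c), in any condition
\begin{equation}\label{low}
h_\eta(B_\eta(\delta))=\delta\in S\quad\text{implies}\quad
h_\eta[\FF\rest\delta]\subseteq\delta .
\end{equation}

\begin{Claim}\label{basic}
\begin{enumerate}
\item[(1)] The union of a small directed set of conditions is a condition.
\item[(2)] Every precondition extends to a condition with the same frame and the
same $u$.
\item[(3)] Let $q$ be a condition. For $\eta\in u$ let $g_\eta$ be a small,
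possibly empty, partial function from $B_\eta$ to $\lambda$. Suppose that
\begin{enumerate}
\item[(i)] no node of $\Dom(g_\eta)$ is below or equal to a node of $X$,
\item[(ii)] nodes of $\Dom(g_\eta)$ and $\Dom(g_\xi)$ are incomparable for
$\eta\ne\xi$,
\item[(iii)] if $x\in\Dom(g_\eta)$ is marked, then $g_\eta(x)\in S$ and
$g_\eta(x)$ exceeds all values of $h_\eta\cup g_\eta$ at nodes below $x$.
\end{enumerate}
Then some condition $r\ge q$ has $u^r=u$ and $g_\eta\subseteq h^r_\eta$ for all
$\eta\in u$.
\item[(4)] Suppose that the condition $q$ obeys $\Delta$, that $\eta\in I$ and
$a<\lambda$, and that $\{\delta:(\eta,\delta)\in\Delta\}$ is small. Then some
condition $r\ge q$ obeys $\Delta$ and has $a\in\Rang(h^r_\eta)$.
\end{enumerate}
\end{Claim}

\begin{proof}
Item (1) is immediate, and (2) holds because each $N_\eta$ is
$\kappa$-saturated.

(3) Add the nodes of all $\Dom(g_\eta)$ to $X$. Old nodes get no new
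predecessors, and all predecessors of $x\in\Dom(g_\eta)$ lie in
$\Dom(h_\eta\cup g_\eta)$. Let $\tau_x$ be the type in $N_\eta$ of
$h_\eta\cup g_\eta$ on the nodes $\le x$. By (iii) this gives a frame. Now apply
(2).

(4) If $\eta\notin u$, take a copy $B_\eta$ of $b_\eta$ in a tree disjoint from
$X$. Add its root, mapped to $0$ and carrying the type of $0$ in $N_\eta$. Then
use (3) to map $B_\eta(\delta)$ to $\delta$ whenever $(\eta,\delta)\in\Delta$. So
we may assume $\eta\in u$. Use (3) to map a sufficiently high unmarked node of
$B_\eta$ to $a$.
\end{proof}

\begin{CrucialClaim}\label{amalgam}
Suppose that $\delta\in S$, that $C\subseteq S\setminus\delta$ is small, and that
$p,q\in Q(\bar N)$ satisfy:
\begin{enumerate}
\item[(a)] $X^q\subseteq\FF\rest\delta$, and $\Rang(h^q_\eta)\subseteq\delta$ for
$\eta\in u^q$,
\item[(b)] if $x\in X^p$ has height $<\delta$, then $x\in X^q$ and
$\tau^p_x\subseteq\tau^q_x$,
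\item[(c)] if $\eta\in u^p\cap u^q$, then
$h^p_\eta\rest(\FF\rest\delta)\subseteq h^q_\eta$ and
$h^p_\eta(B_\eta(\delta))=\delta$,
\item[(d)] the nodes $b_\eta(\delta)$ for $\eta\in u^q$ are distinct,
\item[(e)] if $\eta\in u^q\setminus u^p$, then no node of $X^p$ is above or equal
to $B_\eta(\delta)$.
\end{enumerate}
Then $p$ and $q$ have a common extension $r$ with $u^r=u^p\cup u^q$, such that
$h^r_\eta(B_\eta(\delta'))=\delta'$ for all $\eta\in u^q\setminus u^p$ and
$\delta'\in C$.
\end{CrucialClaim}

\begin{proof}
Let $X=X^p\cup X^q$. For $\eta\in u^p\cup u^q$ let
$h_\eta=h^p_\eta\cup h^q_\eta$, a missing term being empty. By (c) this is a
function on a single copy $B_\eta$ of $b_\eta$. By (b), (c) and (e), its domain
is $X\cap B_\eta$ whenever $\eta\in u^q$.

For $x\in X^q$ we have $X_{\le x}\subseteq X^q$, and we put $\tau_x=\tau^q_x$.
The other nodes $x$ of $X$ are the members of $X^p$ of height $\ge\delta$. For
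these we define $\tau_x\supseteq\tau^p_x$ by induction on the height.

\emph{Case 1: $x\in B_\eta$ for some $\eta\in u^p\cap u^q$.} By (d) this $\eta$
is unique. Let $\tau_x$ be the type of $h_\eta\rest X_{\le x}$ in $N_\eta$. It
extends $\tau^p_x$. It extends $\tau_y$ for $y<x$, because $y$ is in $X^q$ or
falls under Case 1 with the same $\eta$. Suppose that $x$ is marked. We must
check that $h_\eta(y)\lhd h_\eta(x)$ for $y\in X^q\cap B_\eta$. By (a),
$h_\eta(y)\lhd\delta$. By (c), either $h_\eta(x)=\delta$, or $B_\eta(\delta)<x$
and so $\delta\lhd h_\eta(x)$. Transitivity finishes this case.

\emph{Case 2: otherwise.} Let $\rho=\bigcup\{\tau_y:y\in X,\ y<x\}$. This is a
complete type which agrees with $\tau^p_x$ on the nodes of $X^p$ below $x$. Fix a
realisation of $\tau^p_x$ in some structure. Let
$\varphi(\bar y,\bar z)\in\rho$, where $\bar y$ is from $X^p$ and $\bar z$ is
from $X\setminus X^p$. Then $\exists\bar z\,\varphi\in\tau^p_x$, so witnesses
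$\bar z$ exist. If $x$ is marked, they can be found among the
$\lhd$-predecessors of $x$, which form an elementary substructure containing
$\bar y$. Hence $\rho\cup\tau^p_x$ is consistent, and for marked $x$ it remains
so after adding $y\lhd x$ for all $y<x$ in $X$. Let $\tau_x$ be a completion of
this set.

The frame $(X,\tau)$ and the functions $h_\eta$ form a precondition. Extend it to
a condition by \ref{basic}(2). For $\eta\in u^q\setminus u^p$ this does not
change $h_\eta$, whose range is contained in $\delta$. By (d) and (e) we can now
apply \ref{basic}(3), with $g_\eta(B_\eta(\delta'))=\delta'$ for these $\eta$ and
$\delta'\in C$.
\end{proof}

\section{The iteration and the ultrafilter}\label{iter}

\begin{Hypothesis}\label{hyp2}
In $V$, $\kappa$ is supercompact, $\chi\ge\kappa^{+3}$ is regular,
$2^\kappa=2^\lambda=\chi$, and $\TT$ and $\langle b_\eta:\eta<\chi\rangle$ are as
in Hypothesis \ref{hyp1}.
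\end{Hypothesis}

\begin{Remark}\label{prep}
Suppose that $\kappa$ is supercompact, $GCH$ holds at and above $\kappa$, and
$\chi\ge\kappa^{+3}$ is regular. Then Hypothesis \ref{hyp2} can be forced without
collapsing cardinals $\ge\kappa$. First make the supercompactness of $\kappa$
indestructible (\cite{La}). Next add a Kurepa tree in the usual way. Conditions
are functions $p:Z\times\beta\to2$ with $\emptyset\ne Z\in[\chi]^{\le\kappa}$ and
$0<\beta<\lambda$, and $q\ge p$ if $q\supseteq p$ and every row of $q$ extends a
row of $p$. This forcing is $(<\lambda)$-directed-closed and $\lambda^+$-cc, and
the proper initial segments of the generic rows form $\TT$. Finally add $\chi$
Cohen subsets of $\kappa$.
\end{Remark}

Let $\RR$ be Laver's preparation over $V$. It is $\kappa$-cc and of size
$\kappa$. We use the following property from \cite{La}. If $\dot P$ names a
$(<\kappa)$-directed-closed forcing and $\theta$ is a sufficiently large
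cardinal, then there is $j:V\to\MM$ with critical point $\kappa$ such that
$j(\kappa)>\theta$, ${}^\theta\MM\subseteq\MM$ and
$j(\RR)=\RR*\dot P*\dot\RR'$, where $\dot\RR'$ is forced to be
$(\le\theta)$-closed. We work in $V_1=V[G_\RR]$.

\begin{Definition}
We treat two cases together. In \emph{Case I} all the posets
$\CC(\alpha,\beta)$ below are $\{\emptyset\}$. In \emph{Case II}, which is used
for $\aleph_\omega$, we assume $\chi=\kappa^{+m}$ with $m<\omega$. For
inaccessible $\alpha<\beta$ we then let
\[
\CC(0,\beta)=\Col(\omega_1,{<}\beta),\qquad
\CC(\alpha,\beta)=\Col(\alpha^{+m+1},{<}\beta).
\]
A \emph{stem} is a finite increasing sequence
$t=\langle\alpha_0,\dots,\alpha_{n-1}\rangle$ of inaccessibles below $\kappa$. We
let $\LL_{\langle\rangle}=\CC(0,\kappa)$ and
\[
\LL_t=\CC(0,\alpha_0)\times\CC(\alpha_0,\alpha_1)\times\dots\times
\CC(\alpha_{n-1},\kappa).
\]
\end{Definition}

Each $\LL_t$ is a $\kappa$-cc subset of $V_\kappa$, and it preserves Hypothesis
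\ref{hyp1} and the set $S$. Also
$\LL_{t\cat\alpha}=(\LL_t\cap V_\alpha)\times\CC(\alpha,\kappa)$. In Case I, all
mention of $\LL_t$-names may be ignored.

\begin{Definition}
(1) A \emph{system} is a sequence $\langle\dot N_t:t\text{ a stem}\rangle$ such
that, for one fixed $\nu$, each $\dot N_t$ is a nice $\LL_t$-name for a tame
$L_\nu$-structure.

(2) A \emph{small $\LL_t$-name} is a small set $\sigma$ of pairs $(e,l)$, where
$e$ is a possible entry in the sense of \ref{Q} and $l\in\LL_t$. Its value is
$\sigma[H]=\{e:(\exists l\in H)\,(e,l)\in\sigma\}$. By the $\kappa$-cc, every
name for a small set of entries is equivalent to a small name.

(3) A \emph{side condition} is a set $\Delta\subseteq\chi\times S$ such that the
set of $\delta$ occurring in $\Delta$ is small and, for each $y\in\TT$, the set
$\{(\eta,\delta)\in\Delta:b_\eta(\delta)=y\}$ is small.
\end{Definition}

A side condition has size $\le\kappa$, since the levels of $\TT$ do. A small
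union of side conditions is a side condition. Fix a partition of $\chi$ into sets
$I_i$ $(i<\lambda^+)$ of size $\chi$, and let $I_{<k}=\bigcup_{i<k}I_i$.

\begin{Definition}\label{P}
We define $P_k$ by induction on $k\le\lambda^+$. Once $P_i$ is defined, we fix a
$P_i$-name for a list $\langle\langle\dot N_{\eta,t}\rangle_t:\eta\in I_i\rangle$
of all systems in $V_1^{P_i}$, repetitions being allowed. A condition
$p\in P_k$ consists of
\begin{enumerate}
\item[(a)] a side condition $\Delta^p\subseteq I_{<k}\times S$,
\item[(b)] for each $i<k$, a small partial function $f^p_i$ from $\kappa$ to
$V_\kappa$,
\item[(c)] for each $i<k$ and stem $t$, a small $\LL_t$-name $\sigma^p_{i,t}$
which mentions only indices $\eta\in I_i$.
\end{enumerate}
Only a small number of the objects in (b) and (c) may be nonempty. Let
$p\rest i$ consist of $\Delta^p\cap(I_{<i}\times S)$ and the objects at stages
$<i$. We demand for all $i<k$ and $t$ that $p\rest i\in P_i$ and
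\[
p\rest i\ \forces_{P_i}\ \forces_{\LL_t}\
\text{``$\sigma^p_{i,t}$ is in $Q(\langle\dot N_{\eta,t}:\eta\in I_i\rangle)$ and
obeys $\Delta^p$''}.
\]
The order is coordinatewise inclusion. We let $P=P_{\lambda^+}$, and we let
$u(p)$ be the small set of indices $\eta$ mentioned in the names
$\sigma^p_{i,t}$.
\end{Definition}

The next two claims are proved by induction along with the definition. They show
that $P_i$ preserves cofinalities and $2^\lambda=\chi$, and that it does not
change $V_\kappa$ or the small names. So the lists in Definition \ref{P} exist.

\begin{Claim}\label{iteration}
\begin{enumerate}
\item[(1)] If $p\in P_k$, $i<k$ and $p\rest i\le r\in P_i$, then the
coordinatewise union $r\cup p$ is in $P_k$. So $P_i$ is a complete suborder of
$P_k$.
\item[(2)] The union of a small directed subset of $P_k$ is in $P_k$.
\item[(3)] $P_k$ has size $\le\chi$ and is $\lambda^+$-cc.
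\item[(4)] Let $p,q\in P_k$, with each $f^p_i\cup f^q_i$ a function. Let
$\Delta\subseteq I_{<k}\times S$ be a side condition containing
$\Delta^p\cup\Delta^q$. Suppose that for all $i<k$ and $t$, every common
extension of $p\rest i$ and $q\rest i$ forces that $\LL_t$ forces
``$\sigma^p_{i,t}$ and $\sigma^q_{i,t}$ have a common extension obeying
$\Delta$''. Then $p$ and $q$ have a common extension $r$ with
$\Delta^r\supseteq\Delta$.
\end{enumerate}
\end{Claim}

\begin{proof}
Items (1) and (2) follow by induction on $k$, using \ref{basic}(1) for (2).

(3) The size is at most $\chi^\kappa=\chi$. Take $\lambda^+$ conditions. Since
$\lambda^{<\kappa}=\lambda$, we may assume that the sets of stages at which they
have a nonempty $f_i$ or $\sigma_{i,t}$ form a $\Delta$-system, and that the sets
$u(p)$ form a $\Delta$-system with root $u$. We may also assume that, at the
stages in the root, they have the same $f_i$, the same pairs
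$((x,\varphi),l)$ in each $\sigma_{i,t}$, and the same pairs $((\eta,x,a),l)$
with $\eta\in u$. Each $\Delta^p$ mentions a member of $u(q)\setminus u$ for at
most $\kappa$ many $q$. As there are $\kappa^{++}$ conditions, we can find
$p\ne q$ such that $\Delta^p$ mentions no member of $u(q)\setminus u$ and
$\Delta^q$ mentions no member of $u(p)\setminus u$.

By induction on $i$, $(p\cup q)\rest i$ is a condition. Indeed, at a stage in
the root the two names give conditions with the same frame and the same functions
at indices in $u$, so their union is a condition. At any other stage one of the
names is empty. In both cases the union obeys $\Delta^p\cup\Delta^q$.

(4) Let $s$ be the small set of stages at which $p$ or $q$ has a nonempty $f_i$
or $\sigma_{i,t}$. We choose increasing conditions $r_i\in P_{i+1}$ for $i\in s$,
each containing the restrictions of $p$, $q$ and $\Delta$ to $i+1$. Given
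$i\in s\cup\{k\}$, take the union of the earlier $r_{i'}$ and add
$\Delta\cap(I_{<i}\times S)$. The pairs so added concern only stages at which the
union has empty names. So the result $r_i^-$ is in $P_i$, and it extends
$p\rest i$ and $q\rest i$. If $i=k$, we are done.

Otherwise use (2) to extend $r^-_i$ in $P_i$ so as to decide a small name
$\sigma_t$ for a common extension obeying $\Delta$, for each $t$ with
$\sigma^p_{i,t}\cup\sigma^q_{i,t}\ne\emptyset$. We may assume
$\sigma_t\supseteq\sigma^p_{i,t}\cup\sigma^q_{i,t}$. To get $r_i$, add these
names, $f^p_i\cup f^q_i$ and $\Delta\cap(I_i\times S)$ at stage $i$.
\end{proof}

\begin{Claim}\label{proper}
$P_k$ preserves $\lambda$.
\end{Claim}

\begin{proof}
Let $M$ be an elementary submodel of a large $H(\theta)$ which contains the
iteration and its parameters, has size $\kappa$, includes $\kappa$, and is closed
under small sequences. Then $\delta=M\cap\lambda\in S$, $V_\kappa\subseteq M$ and
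$\FF\cap M=\FF\rest\delta$. The nodes $b_\eta(\delta)$ for $\eta\in M$ are
distinct, since these branches split below $\delta$. It suffices to show that
every $p_0\in P_k\cap M$ has an extension $p_1$ which forces the generic filter
to meet $D\cap M$ for every dense open $D\in M$. Indeed, $p_1$ then forces every
function from $\kappa$ to $\lambda$ with a name in $M$ to be bounded by $\delta$.

Apply \ref{iteration}(4) with $p=q=p_0$ and
$\Delta=\Delta^{p_0}\cup((M\cap I_{<k})\times\{\delta\})$. Its hypothesis holds
by \ref{basic}(3), because all nodes and values mentioned in $p_0$ are below
$\delta$. Let $p_1$ be the resulting condition.

Let $D\in M$ be dense open and let $p\ge p_1$ be in $D$. We shall find
$q\in D\cap M$ compatible with $p$. Let $\bar u=u(p)\cap M$. Choose
$\gamma<\delta$ above every $\delta'<\delta$ occurring in $\Delta^p$, and let
$\Sigma=\{b_\eta(\gamma):\eta\in u(p)\}$. This is a small subset of $M$, so
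$\Sigma\in M$. Let $Z$ be the set of $\eta\in(M\cap\chi)\setminus\bar u$ for
which at least one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $b_\eta(\gamma)\in\Sigma$, and $(\eta,\delta')\in\Delta^p$ for
some $\delta'<\delta$,
\item[($\beta$)] $b_\eta(\delta)\le y$ for some node $(\zeta,y)$ mentioned in the
names of $p$.
\end{enumerate}
In ($\alpha$) there is only a small set of possibilities for $b_\eta(\delta')$,
and hence for $\eta$, as $\Delta^p$ is a side condition. In ($\beta$) there is
only a small set of possibilities for $b_\eta(\delta)$, which determines $\eta$.
So $Z$ is small, and $Z\in M$. Note that $Z\cap u(p)=\emptyset$.

If $\eta\in\bar u$, then $(\eta,\delta)\in\Delta^p$. So by (\ref{low}), every
pair $((\eta,x,a),l)\in\sigma^p_{i,t}$ with $\eta\in\bar u$ and
$x\in\FF\rest\delta$ belongs to $M$. Therefore the following demands on a
condition $q\in D$ can be stated with parameters in $M$.
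\begin{enumerate}
\item[(i)] $f^q_i\supseteq f^p_i$ and
$\sigma^q_{i,t}\supseteq\sigma^p_{i,t}\cap M$ for all $i\in M\cap k$ and $t$.
\item[(ii)] For all $i$ and $t$, the names $\sigma^q_{i,t}$ and $\sigma^p_{i,t}$
have the same pairs $((\eta,x,a),l)$ with $\eta\in\bar u$ and $x$ a root.
\item[(iii)] $u(q)\cap Z=\emptyset$, and $b_\eta(\gamma)\in\Sigma$ for all
$\eta\in u(q)$.
\end{enumerate}
They hold of $p$, so they hold of some $q\in D\cap M$. As
$|\Delta^q|\le\kappa$, everything mentioned in $q$ belongs to $M$.

We verify the hypothesis of \ref{iteration}(4) for
$\Delta=\Delta^p\cup\Delta^q$. If $i\notin M$, then $q$ is empty at stage $i$ and
$\Delta^q$ mentions no member of $I_i$, so there is nothing to prove. Let
$i\in M$. Then $f^p_i\subseteq f^q_i$. Let $p'$ and $q'$ be the values of
$\sigma^p_{i,t}$ and $\sigma^q_{i,t}$ in an extension by $P_i\times\LL_t$ whose
generic filter contains $p\rest i$ and $q\rest i$. By (ii),
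$u^{p'}\cap\bar u=u^{q'}\cap\bar u$.

Clauses (a)--(d) of \ref{amalgam} hold for $p'$ and $q'$, by (i) and the remarks
above. If $\eta\in u^{q'}\setminus u^{p'}$, then $\eta\in M\setminus\bar u$ and
$\eta\notin Z$. The failure of ($\beta$) gives clause (e). The failure of
($\alpha$), together with (iii), shows that $(\eta,\delta')\in\Delta^p$ only for
$\delta'\ge\delta$. Apply \ref{amalgam}, with $C$ the set of $\delta'\ge\delta$
occurring in $\Delta^p$. The resulting condition obeys $\Delta$ at these indices
$\eta$. It obeys $\Delta$ at indices in $u^{p'}\cap u^{q'}$ because it extends
both conditions. Finally, indices in $u^{p'}\setminus u^{q'}$ lie outside $M$, so
$\Delta^q$ does not mention them.
\end{proof}

\begin{Conclusion}\label{generic}
Let $G$ be $P$-generic over $V_1$, and let $G_i=G\cap P_i$. Then cofinalities are
preserved and $2^\kappa=2^\lambda=\chi$ in $V_1[G]$. Moreover:
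\begin{enumerate}
\item[(1)] Every system of $V_1[G]$ is $\langle\dot N_{\eta,t}\rangle_t$ for some
$\eta<\chi$.
\item[(2)] Let $i<\lambda^+$ and let $H$ be $\LL_t$-generic over $V_1[G]$. Then
$\bigcup_{p\in G}\sigma^p_{i,t}[H]$ consists of a frame $(X,\tau)$ and, for every
$\eta\in I_i$, a function $h_{\eta,t}$ from $X\cap B_\eta$ \emph{onto} $\lambda$,
where $B_\eta$ is a copy of $b_\eta$. For $x\in X\cap B_\eta$, the type of
$h_{\eta,t}\rest X_{\le x}$ in $N_{\eta,t}$ is $\tau_x$. If
$(\eta,\delta)\in\Delta^p$ for some $p\in G$, then
$h_{\eta,t}(B_\eta(\delta))=\delta$.
\end{enumerate}
We write $\dot h_{\eta,t}\in V_1[G]$ for the $\LL_t$-name of $h_{\eta,t}$.
\end{Conclusion}

\begin{proof}
The first assertion follows from \ref{iteration} and \ref{proper}. We have
$P=\bigcup_{i<\lambda^+}P_i$, so by the $\lambda^+$-cc every subset of $V_1$ of
size $\le\lambda$ in $V_1[G]$ lies in some $V_1[G_i]$. A system is coded by such
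a set, and tameness is downward absolute. This gives (1). In (2), the functions
exist and are onto by \ref{basic}(4) and density. The rest holds because $G$ is
directed.
\end{proof}

So far there is no connection between the functions $\dot h_{\eta,t}$ for
different stems $t$. We create one by the choice of the ultrafilter.

\begin{Definition}
Work in $V_1[G]$, and let $\UU$ be a normal ultrafilter on $\kappa$.

(1) A \emph{constraint} is a function $F$ whose domain is a set of inaccessibles
belonging to $\UU$, with $F(\alpha)\in\CC(\alpha,\kappa)$. A \emph{guiding
family} is the set $\KK$ of all constraints whose classes lie in some fixed
filter on $\CC(\kappa,j_\UU(\kappa))$, computed in the ultrapower by $\UU$, which
is generic over that ultrapower.

(2) Fix such a $\KK$, a stem $t$ and $l\in\LL_t$. Let $\Phi_\alpha$ be obtained
by substituting $\LL_{t\cat\alpha}$-names into a fixed formula. We write
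$l\forces^*_t\Phi_\alpha$ if there is $F\in\KK$ such that for all
$\alpha\in\Dom(F)$ we have $t,l\in V_\alpha$ and
$(l,F(\alpha))\forces_{\LL_{t\cat\alpha}}\Phi_\alpha$.

(3) A system $\langle\dot N_t\rangle_t$ is \emph{coherent} if for all $t$, all
formulas $\varphi$ and all $\bar a$ from $A$, $\LL_t$ forces that
\[
\dot N_t\models\varphi^\circ(\bar a)\iff
(\exists l\in\dot H)\ l\forces^*_t
\text{``}\dot N_{t\cat\alpha}\models\varphi(\bar a)\text{''}.
\]
\end{Definition}

\begin{MainClaim}\label{lift}
In $V_1[G]$ there are a normal ultrafilter $\UU$ on $\kappa$ and a guiding family
$\KK$ with the following properties.
\begin{enumerate}
\item[(1)] If $F_z\in\KK$ for $z\in V_\kappa$, then there is $F\in\KK$ such that
$\alpha\in\Dom(F_z)$ and $F_z(\alpha)\le F(\alpha)$ whenever $\alpha\in\Dom(F)$
and $z\in V_\alpha$.
\item[(2)] For all $t$, $l$ and $\langle\Phi_\alpha\rangle$, either
$l\forces^*_t\Phi_\alpha$ or $l'\forces^*_t\neg\Phi_\alpha$ for some $l'\ge l$.
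\item[(3)] If $\langle\dot N_{\eta,t}\rangle_t$ is coherent, $x\in\FF$ and
$a\in A$, then for all $t$ and $l$
\[
l\forces_{\LL_t}\dot h_{\eta,t}(x)=a\quad\text{implies}\quad
l\forces^*_t\dot h_{\eta,t\cat\alpha}(x)=a .
\]
\end{enumerate}
\end{MainClaim}

\begin{proof}
Take a large $\theta\ge2^\chi$ and $j:V\to\MM$ with
$j(\RR)=\RR*\dot P*\dot\RR'$ as above. Let $G'$ be $\RR'$-generic over $V_1[G]$,
and lift $j$ to
\[
j:V_1\to\MM_1=\MM[G_\RR*G*G'].
\]
The model $\MM_1$ is closed under $\theta$-sequences in $V_1[G][G']$, so it
contains $j\rest H(\chi^+)^{V_1}$. Let $\CC=\CC(\kappa,j(\kappa))$ in $\MM_1$. It
is trivial or equal to $\Col(\chi^+,{<}j(\kappa))$, so it is
$(\le\chi)$-closed. If $t\in V_\kappa$ is a stem, then $t\cat\kappa$ is a stem in
the sense of $j(P)$, and its poset is $\LL_t\times\CC$. In that sense, sets of
size $\chi$ are small.

By \ref{iteration}(2), $m_0=\bigcup j[G]$ is a condition of $j(P)$. Its names at
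the stems $t\cat\kappa$ are empty, and its functions $f_{j(k)}$ are undefined at
$\kappa$. For $\eta<\chi$, the pairs in $\Delta^{m_0}$ with first coordinate
$j(\eta)$ are exactly the pairs $(j(\eta),j(\delta))$ with
$(\eta,\delta)\in\bigcup_{p\in G}\Delta^p$.

Working in $\MM_1$, we choose increasing sequences of conditions $m_k\in j(P)$
and $c_k\in\CC$ for $k<\lambda^+$, so that $m_k$ agrees with $m_0$ at all stages
$\ge j(k)$. At limits $m_k$ is the union. Given $m_k$, consider a
$j(P_k)$-generic filter $G^*_k$ containing $m_k\rest j(k)$. It yields a lifting
$j:V_1[G_k]\to\MM_1[G^*_k]$. We make two choices in $\MM_1[G^*_k]$.

\smallskip
\emph{Choice of $c_k$.} In $V_1[G_k]$ there are at most $\chi$ functions $D$
assigning to each inaccessible $\alpha<\kappa$ a dense open subset of
$\CC(\alpha,\kappa)$. They have names in $H(\chi^+)^{V_1}$, so the family of all
the sets $j(D)(\kappa)$ belongs to $\MM_1[G^*_k]$ and has size $\le\chi$ there.
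Choose $c_k$ in all these sets and above all earlier $c_{k'}$.

\smallskip
\emph{Choice of a name at the stem $t\cat\kappa$.} Let $H\times K$ be generic for
$\LL_t\times\CC$ over $\MM_1[G^*_k]$. Then $H$ is generic over $V_1[G]$, as the
maximal antichains of $\LL_t$ lie in $V_\kappa$. Let $(X,\tau)$ and
$h_\eta=h_{\eta,t}$ $(\eta\in I_k)$ be given by \ref{generic}(2). Write $N_\eta$
for $\dot N_{\eta,t}[H]$. Write $N'_\eta$ for the structure with index $j(\eta)$
and stem $t\cat\kappa$ in the list used by $j(P)$ at stage $j(k)$. All these
objects belong to $\MM_1[G^*_k][H\times K]$. Call $\eta\in I_k$ \emph{active} if
\begin{equation}\label{active}
N_\eta\models\varphi^\circ(\bar a)\iff N'_\eta\models\varphi(j(\bar a))
\quad\text{for all $\varphi$ and all $\bar a$ from $A$.}
\end{equation}
Let $Y$ be the union of the sets $\Dom(h_\eta)$ for active $\eta$. It is downward
closed in $X$. For $x\in Y$ and active $\eta$ put
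\begin{align*}
\tau'_{j(x)}&=\{\varphi(j(\bar y)):\varphi^\circ(\bar y)\in\tau_x\},\\
h'_{j(\eta)}&=\{(j(x),j(a)):h_\eta(x)=a\in A\}.
\end{align*}
We check that $(j[Y],\tau')$ and these functions form a precondition.

Let $x\in\Dom(h_\eta)$ with $\eta$ active. Finitely many formulas
$\varphi_s^\circ(\bar y_s)$ from $\tau_x$ can be satisfied in $N_\eta$, and hence
by elements of $A$, since $N_\eta\rest A\prec N_\eta$. By (\ref{active}), the
formulas $\varphi_s(j(\bar y_s))$ can be satisfied in $N'_\eta$. Also, by
(\ref{active}), $\varphi^\circ\vee(\neg\varphi)^\circ$ holds of all tuples from
$A$, and hence of all tuples from $N_\eta$. So $\tau'_{j(x)}$ is a complete type.
These types increase along chains, which gives \ref{frame}(b). The node $j(x)$ is
marked iff $x$ is. Then \ref{frame}(c) holds by \ref{tame}(b) and the closure of
$\El$ under $\psi\mapsto\psi^\circ$. Finally, $h'_{j(\eta)}$ is nonempty because
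$h_\eta$ is onto, its domain lies in $j(B_\eta)$, and it has the required type by
(\ref{active}).

This precondition obeys $\Delta^{m_0}$, by the last sentence of \ref{generic}(2)
and $S\subseteq A$. Extend it to a condition by \ref{basic}(2). In
$\MM_1[G^*_k]$, let $\sigma_t$ be a small $\LL_t\times\CC$-name for a condition
obtained in this way.

\smallskip
By the closure of $j(P_k)$, some $m'\ge m_k\rest j(k)$ in $j(P_k)$ forces that
particular objects $c_k$ and $\langle\sigma_t:t\in V_\kappa\rangle$ of $\MM_1$
are as described. We obtain $m_{k+1}$ from $m'\cup m_k$ by putting
\[
f_{j(k)}(\kappa)=c_k\qquad\text{and}\qquad
\sigma_{j(k),\,t\cat\kappa}=\sigma_t\ \text{ for all stems }t\in V_\kappa .
\]
This completes the induction.

Let $G^*$ be $j(P)$-generic over $V_1[G][G']$ and contain
$\bigcup_{k<\lambda^+}m_k$. Lift $j$ to $j:V_1[G]\to\MM_1[G^*]$, and let
$\UU$ be the set of $Z\subseteq\kappa$ in $V_1[G]$ with $\kappa\in j(Z)$. The
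forcing $\RR'*j(P)$ adds no $\chi$-sequences to $V_1[G]$, so $\UU\in V_1[G]$. It
is a normal ultrafilter there.

Let $f_k=\bigcup_{p\in G}f^p_k$, so that $j(f_k)(\kappa)=c_k$. Let $\KK$ be the
set of constraints $F$ such that $j(F)(\kappa)\le c_k$ for some $k$. It belongs
to $V_1[G]$, being definable from $\UU$ and $\langle f_k:k<\lambda^+\rangle$.
Every function $D\in V_1[G]$ of the kind considered above lies in some
$V_1[G_k]$, and then $c_k\in j(D)(\kappa)$. Hence $\KK$ is a guiding family.
Writing $\Phi^*$ for the $\kappa$-th term of $j(\langle\Phi_\alpha\rangle)$, we
have
\begin{equation}\label{star}
l\forces^*_t\Phi_\alpha\iff(l,c_k)\forces\Phi^*\text{ for some }k<\lambda^+ .
\end{equation}

For (1), choose $k$ with $j(F_z)(\kappa)\le c_k$ for all $z$, and restrict $f_k$
to a suitable diagonal intersection.

For (2), when $t,l\in V_\alpha$ let $D(\alpha)$ be the set of $c$ such that
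$(l,c)\forces\Phi_\alpha$, or $(l',c)\forces\neg\Phi_\alpha$ for some $l'\ge l$
in $\LL_t\cap V_\alpha$. It is dense open. So some $c_k$ lies in $j(D)(\kappa)$,
and (\ref{star}) applies.

For (3), let $\eta\in I_k$ and let $c^*=\bigcup_{k'<\lambda^+}c_{k'}\in\CC$. Let
$H\times K$ be generic over $\MM_1[G^*]$ and contain $(l,c^*)$. Given $\varphi$
and $\bar a$ from $A$, by (2) some member of $H$ decides
``$\dot N_{\eta,t\cat\alpha}\models\varphi(\bar a)$'' in the sense of
$\forces^*_t$. By (\ref{star}), it decides positively iff
$N'_\eta\models\varphi(j(\bar a))$. So coherence gives (\ref{active}), that is,
$\eta$ is active. As $h_\eta(x)=a$, the condition named by $\sigma_t$ at stage
$j(k)$ contains the entry $(j(\eta),j(x),j(a))$. Thus $(l,c^*)\forces\Phi^*$,
where $\Phi_\alpha$ is ``$\dot h_{\eta,t\cat\alpha}(x)=a$''. By (\ref{star}), no
$l'\ge l$ satisfies $l'\forces^*_t\neg\Phi_\alpha$. By (2),
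$l\forces^*_t\Phi_\alpha$.
\end{proof}

\section{Universal models}\label{models}

\begin{Theorem}\label{main}
Suppose that $\kappa$ is supercompact, $GCH$ holds at and above $\kappa$, and
$\chi\ge\kappa^{+3}$ is regular. Then there is a forcing extension, preserving
all cardinals $\ge\kappa$, in which
\begin{enumerate}
\item[(1)] $\mu=\kappa$ is a strong limit of cofinality $\aleph_0$ and
$2^\mu=2^{\mu^+}=\chi$,
\item[(2)] $\univ(T,\mu^+)\le\mu^{++}$ for every first order theory $T$ in a
language of size $<\mu$.
\end{enumerate}
If $\chi=\kappa^{+m}$ with $m<\omega$, we can in addition have
$\mu=\aleph_\omega$.
\end{Theorem}

\noindent\emph{Proof.} By Remark \ref{prep} we may assume Hypothesis \ref{hyp2}.
Carry out the construction of \S\ref{iter}, using Case II for the last assertion
and Case I otherwise. Let $V_2=V_1[G]$, and take $\UU$ and $\KK$ from Main Claim
\ref{lift}.

Let $\Pr$ consist of the triples $(t,l,F)$ such that $t$ is a stem,
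$l\in\LL_t$, $F\in\KK$, and $t,l\in V_\alpha$ for all $\alpha\in\Dom(F)$. An
extension may add points of $\Dom(F)$ at the end of $t$, strengthen the
coordinates of $l$, shrink $\Dom(F)$ and strengthen the values of $F$. The new
coordinate which starts at an added point $\alpha$ must extend $F(\alpha)$. In
Case I this is Prikry forcing. In Case II it is Prikry forcing with collapses and
a guiding generic. We use the following standard properties; see \cite{Gi} and
\cite[\S2]{GiSt}.

\begin{Fact}\label{prikry}
Finitely many conditions $(t,l_s,F_s)$ with the same stem have a common extension
if the $l_s$ do. In particular $\Pr$ is $\lambda$-cc. In a $\Pr$-generic
extension $W$ of $V_2$, $\kappa$ is a strong limit cardinal with a cofinal
sequence $\langle\kappa_n:n<\omega\rangle$ given by the stems, and in Case II
$\kappa=\aleph_\omega$. Let $t_n=\langle\kappa_0,\dots,\kappa_{n-1}\rangle$, and
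let $H_n$ be the set of $l$ such that some $(t_n,l,F)$ is in the generic filter.
Then:
\begin{enumerate}
\item[(a)] $H_n$ is generic for $\LL_{t_n}\cap V_{\kappa_n}$ over $V_2$.
\item[(b)] Every member of the generic filter has, for all large $n$, an
extension in the filter with stem $t_n$.
\item[(c)] If $F\in\KK$, then for all large $n$ we have $\kappa_n\in\Dom(F)$ and
$(l,F(\kappa_n))\in H_{n+1}$ for every $l\in H_n$.
\end{enumerate}
\end{Fact}

We show that $W$ is as required. Since $\Pr$ is $\lambda$-cc and of size $\chi$,
clause (1) holds. A theory as in (2) has fewer than $\mu$ completions, so it is
enough to consider a complete $T\in W$. Replacing functions by their graphs and
adding empty relations, we may assume that its language $L$ is relational,
belongs to $V_2$ and has infinite size $\nu<\kappa$ there. In $V_2$, assign to
each $L$-formula $\varphi(v_0,\dots,v_{r-1})$ with $r\ge1$ its own basic $r$-ary
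symbol $R_\varphi$ of $L_\nu$.

\begin{Claim}\label{name}
In $V_2$, let $\dot N$ be a $\Pr$-name for an $L$-structure with universe
$\lambda$. Then there are $\eta<\chi$ and a bijection $\iota:\lambda\to A$ such
that $\langle\dot N_{\eta,t}\rangle_t$ is a coherent system of
$L_\nu$-structures and:
\begin{enumerate}
\item[(1)] If $(t,l,F)\forces$ ``$\dot N\models\varphi(\bar a)$'', then
$l\forces$ ``$\dot N_{\eta,t}\models R_\varphi(\iota(\bar a))$''.
\item[(2)] If a finite set of $L$-formulas $\varphi_s(\bar y_s)$ is inconsistent,
then for every $t$ it is forced that $\bigwedge_sR_{\varphi_s}(\bar y_s)$ has no
solution in $\dot N_{\eta,t}$.
\end{enumerate}
\end{Claim}

\begin{proof}
We define $\LL_t$-names $\dot\fA_t$ for $L_\nu$-structures on $\lambda$, for all
$t$ together, following the $\omega$ steps in which $L_\nu$ was built. The symbol
$\lhd$ is the usual order. We put
\begin{align*}
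\dot\fA_t\models R_\varphi(\bar a)&\iff(\exists l\in\dot H)(\exists F)\
(t,l,F)\forces\text{``}\dot N\models\varphi(\bar a)\text{''},\\
\dot\fA_t\models\psi^\circ(\bar a)&\iff(\exists l\in\dot H)\
l\forces^*_t\text{``}\dot\fA_{t\cat\alpha}\models\psi(\bar a)\text{''}.
\end{align*}
The other basic symbols are empty. Clause \ref{tame}(b) holds in $\dot\fA_t$. If
finitely many statements $R_{\varphi_s}(\bar a_s)$ hold in $\dot\fA_t[H]$, then
one condition of $\Pr$ forces all the $\varphi_s(\bar a_s)$ to hold in $\dot N$.
So the analogue of (2) holds for $\dot\fA_t$.

There are $\kappa$ stems and each $\LL_t$ is $\kappa$-cc. So there is a club
$E\subseteq\lambda$ such that $\forces\dot\fA_t\rest\gamma\prec\dot\fA_t$ for all
$t$ and all $\gamma\in E$. By induction on the construction of $\El$, every
$\psi\in\El$ is forced to hold of every $\gamma\in E$ in every $\dot\fA_t$. In
$V_2$ choose $\langle\gamma_\beta\rangle$ and $\iota$ as in Claim \ref{normal},
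with $\gamma_\beta\in E$ for $\beta>0$. That claim gives nice names $\dot N_t$
for tame structures such that $\iota$ is forced to be an isomorphism from
$\dot\fA_t$ onto $\dot N_t\rest A$. Since $\iota$ does not depend on $t$, this
system is coherent. It satisfies (1) and (2), and it has an index $\eta$ by
\ref{generic}(1).
\end{proof}

\begin{Claim}\label{stable}
Suppose that $\langle\dot N_{\eta,t}\rangle_t$ is coherent and $a\in A$. Then
there is a node $x\in\FF$ such that, for all large $n$, some $l\in H_n$ forces
$\dot h_{\eta,t_n}(x)=a$ in $\LL_{t_n}$.
\end{Claim}

\begin{proof}
Work first in $V_2$. As $\dot h_{\eta,t}$ is forced to be onto, we can choose for
each $t$ a maximal antichain $J_t\subseteq\LL_t$, and for $l\in J_t$ a node
$x_{t,l}$ with $l\forces\dot h_{\eta,t}(x_{t,l})=a$. By (1) and (3) of
\ref{lift} there is $F\in\KK$ such that every $\alpha\in\Dom(F)$ has the
following two properties. First, $J_t\subseteq V_\alpha$ for all
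$t\in V_\alpha$. Second, for all $t,l,t',l'\in V_\alpha$ with $l\in J_t$,
\[
l'\forces\dot h_{\eta,t'}(x_{t,l})=a\quad\text{implies}\quad
(l',F(\alpha))\forces\dot h_{\eta,t'\cat\alpha}(x_{t,l})=a .
\]
Let \ref{prikry}(c) hold for $F$ from $n_0$ on. By \ref{prikry}(a) there is
$l_{n_0}\in H_{n_0}\cap J_{t_{n_0}}$. Let $x=x_{t_{n_0},l_{n_0}}$, and for
$n\ge n_0$ let $l_{n+1}=(l_n,F(\kappa_n))$. By induction, $l_n\in H_n$ and
$l_n\forces\dot h_{\eta,t_n}(x)=a$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Work in $W$. For each model $N$ of $T$ with universe $\lambda$, choose a name and
apply Claim \ref{name} to get $\eta_N$ and $\iota_N$. For $a<\lambda$ let
$g_N(a)$ be a node given by Claim \ref{stable} for $\eta_N$ and $\iota_N(a)$. Any
two values of $g_N$ are forced by one condition to lie on a common branch, so
$\Rang(g_N)$ lies in one tree of $\FF$. Regarding nodes as variables, let
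\[
\Gamma_k=\{\varphi(g_N(\bar a)):\eta_N\in I_k\text{ and }N\models\varphi(\bar a)\}
\qquad(k<\lambda^+).
\]
We claim that $\Gamma_k$ is consistent. Group the models $N$ according to the
tree containing $\Rang(g_N)$. The corresponding parts of $\Gamma_k$ have disjoint
sets of variables, and each includes the complete theory $T$, written with dummy
variables. So it suffices to show that each part is consistent.

Take finitely many formulas $\varphi_s(g_{N_s}(\bar a_s))$, $s<r$, from one part,
and write $\eta_s,\iota_s,g_s$ for the objects attached to $N_s$. By
\ref{prikry}(b), \ref{name}(1) and \ref{stable}, there are $n$ and $l\in H_n$
such that, for all $s<r$, $l$ forces in $\LL_{t_n}$ that
\[
\dot h_{\eta_s,t_n}(g_s(\bar a_s))=\iota_s(\bar a_s)\quad\text{and}\quad
\dot N_{\eta_s,t_n}\models R_{\varphi_s}(\iota_s(\bar a_s)).
\]
This statement involves only finitely many objects of $V_2$. Consider an
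extension of $V_2$ by an $\LL_{t_n}$-generic filter containing $l$, and let
$(X,\tau)$ be the frame of \ref{generic}(2) at stage $k$. Each formula
$R_{\varphi_s}(g_s(\bar a_s))$ belongs to some $\tau_x$ in the tree under
consideration. By Observation \ref{consistent}, their conjunction is consistent
with the type at the root of that tree. This type includes the complete theory of
$N_{\eta_0,t_n}$, so the conjunction has a solution in $N_{\eta_0,t_n}$. By
\ref{name}(2), the formulas $\varphi_s(g_s(\bar a_s))$ are jointly consistent, as
claimed.

Since $|\FF|=\lambda$, each nonempty $\Gamma_k$ is realised in a model $U_k$ of
$T$ of size $\lambda$. If $\eta_N\in I_k$, then the map sending $a$ to the
element assigned to $g_N(a)$ is an elementary embedding of $N$ into $U_k$. So the
models $U_k$ are jointly universal, and there are at most $\lambda^+=\mu^{++}$ of
them.
\end{proof}

The obstruction noted in \cite{DjSh} must be absent from this model. The next
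statement makes this explicit. See \cite[\S1]{InRi} for the interest of guessing
sequences of large order type.

\begin{Conclusion}\label{noguess}
In the models of Theorem \ref{main}, for every family $\mathcal C$ of at most
$\mu^+$ subsets of $\mu^+$, each of order type $\mu$, there is a club of $\mu^+$
which includes no member of $\mathcal C$.
\end{Conclusion}

\begin{proof}
Take a jointly universal family of at most $\mu^{++}$ structures on $\mu^+$ in
the language with unary functions $\pi_n$ $(n<\omega)$. Write $C(\xi)$ for the
$\xi$-th element of $C$. For $U$ in the family, $y<\mu^+$ and $C\in\mathcal C$,
at most one $z\in{}^\omega\mu$ satisfies
\[
C(z(n))\le\pi^U_n(y)<C(z(n)+1)\quad\text{for all }n .
\]
As $\mu^{\aleph_0}=2^\mu>\mu^{++}$, some $z$ does not arise in this way. Let $N$
on $\mu^+$ have, for each $C\in\mathcal C$, an element $a_C$ with
$\pi_n(a_C)=C(z(n))$ for all $n$. Let $g$ embed $N$ into a member $U$ of the
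family. The set of $\beta$ with $g^{-1}[\beta]=\beta$ includes a club. If this
club included some $C\in\mathcal C$, then $z$ would arise from $U$, $g(a_C)$ and
$C$.
\end{proof}

Finally we show that in Case I the bound $\mu^{++}$ is attained, and that no
other preparation for Prikry forcing could improve it. The first step of the
proof adapts Shelah's method for guessing clubs.

\begin{Proposition}\label{sharp}
Suppose that $\UU$ is a normal ultrafilter on $\kappa$ and $2^\kappa>\lambda$.
Then after Prikry forcing with $\UU$, some complete countable theory $T$ has
$\univ(T,\lambda)\ge\lambda^+$.
\end{Proposition}

\begin{proof}
Let $j$ be the ultrapower embedding. We first find $Y\subseteq j(\lambda)$ of
size $\lambda$ such that, for every club $E\subseteq\lambda$, some member of
$Y\cap j(E)$ has true cofinality $>\lambda$. Suppose there is no such set. Let
$Y_0=j[\lambda]$, which is cofinal in $j(\lambda)$. Given $Y_n$, let the club
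$E_n$ witness its failure. Obtain $Y_{n+1}$ by adding, for each $\beta\in Y_n$,
the ordinal $\sup(j(E_n)\cap(\beta+1))$ and, if $\cf(\beta)\le\lambda$, a cofinal
subset of $\beta$ of size $\le\lambda$. As $j(\lambda)>\lambda^+$, there is
$\beta^*\in j(\bigcap_nE_n)$ of cofinality $\lambda^+$. For some $n$ the ordinals
$\min(Y_n\setminus\beta^*)$ and $\min(Y_{n+1}\setminus\beta^*)$ are equal. Their
common value lies in $j(E_n)$ and has cofinality $>\lambda$, a contradiction.

Next we find a ground model set $\mathcal B$ of $\lambda$ functions
$\beta:\kappa\to\lambda$ such that in the Prikry extension:
\begin{enumerate}
\item[(i)] for every club $E\subseteq\lambda$ there is $\beta\in\mathcal B$ with
$\beta(\kappa_n)\in E$ for all large $n$,
\item[(ii)] for $\beta\in\mathcal B$, any $\lambda$ members of
$\prod_n\beta(\kappa_n)$ are eventually dominated by one member.
\end{enumerate}
By the $\lambda$-cc it suffices in (i) to consider ground model clubs. Let
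$\dot y$ name a member of the product in (ii).

Suppose that $\cf(j(\kappa))>\lambda$. Let $\mathcal B$ contain one continuous
increasing cofinal function $\beta:\kappa\to\delta$ for each $\delta\in S$. Then
(i) holds. By the Prikry property and normality, each stem $t$ has a measure one
set deciding the least $\xi$ with $\dot y(|t|)<\beta(\xi)$, since $\xi$ is below
the next Prikry point. By diagonal intersection there is a ground model
$f:\kappa\to\kappa$ with $y(n)<\beta(f(\kappa_{n-1}))$ for all large $n$. Any
$\lambda$ such $f$ have a bound $f^*$ modulo $\UU$, and
$f^*(\kappa_{n-1})<\kappa_n$ for large $n$. This gives (ii).

Otherwise let $\mathcal B$ represent the members of $Y$ of cofinality
$>\lambda$. Then (i) holds, and each $\beta\in\mathcal B$ has
$\alpha<\cf(\beta(\alpha))<\kappa$ for almost all $\alpha$. For such $\alpha$,
each stem $t\cat\alpha$ has a measure one set deciding a bound for $\dot y(|t|)$
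below $\beta(\alpha)$. Taking the supremum over $t$, we get a ground model $f$
with $[f]<[\beta]$ and $y(n)<f(\kappa_n)$ for all large $n$. Since
$\cf([\beta])>\lambda$, (ii) follows.

By \cite{To}, the ground model has a colouring $c:[\lambda]^2\to\kappa$ which
takes every value on every set of size $\lambda$. It keeps this property in the
extension, because among any $\lambda$ conditions there are $\lambda$ pairwise
compatible ones. For $0<a<\lambda$ fix a surjection $e_a:\kappa\to a$.

In the extension, let $U$ be a structure on $\lambda$ with unary functions
$\pi_n$ $(n<\omega)$ and a binary relation $R$. For $\beta\in\mathcal B$ consider
the constant sequences and the sequences $\langle\pi^U_n(y)\rangle_n$,
$y<\lambda$. By (ii), choose $x_\beta\in\prod_n\beta(\kappa_n)$ eventually
dominating all those which are eventually below
$\langle\beta(\kappa_n)\rangle_n$. Let $N$ on $\lambda$ have elements $a_\beta$
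with $\pi^N_n(a_\beta)=x_\beta(n)$, and for $0<a<b$ let
\[
R^N(a,b)\iff\neg R^U\bigl(e_a(c(a,b)),e_b(c(a,b))\bigr).
\]
Suppose that $g$ embeds $N$ into $U$, and let $\gamma<\lambda$. By (i) choose
$\beta$ such that, for large $n$, $\beta(\kappa_n)$ exceeds $\gamma$ and is closed
under $g$. For large $n$ we have
$\pi_n^U(g(a_\beta))=g(x_\beta(n))<\beta(\kappa_n)$, and hence both $\gamma$ and
$g(x_\beta(n))$ are below $x_\beta(n)$. So $g(a)<a$ for $\lambda$ many $a$. There
is then one $i<\kappa$ with $g(a)=e_a(i)$ for $\lambda$ many $a$. Two of these
satisfy $c(a,b)=i$, which contradicts the definition of $R^N$.

Thus no structure of size $\lambda$ in this language embeds all the others. By
taking disjoint unions, no family of $\lambda$ structures does so either. There
are only $2^{\aleph_0}<\lambda$ complete theories in the language, so one of them
is as required.
\end{proof}

\end{document}
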